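# The exact regularity threshold for distributional curvature in nonlinear distributional geometry

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nigsch and Vickers showed that the generalised curvature of a continuous $H^1_{\rm loc}$ metric is associated to a distribution. They asked for the weakest condition under which this holds for the Einstein tensor. We give necessary and sufficient conditions in every dimension $n\ge3$ and every signature: for the Riemann and Ricci tensors of bounded measurable metrics, and for the Einstein tensor of continuous metrics. The resulting classes strictly contain the Geroch–Traschen class.

## 1. Known results and the new theorem

Let $M$ be a smooth manifold of dimension $n\ge3$. A *metric* is a measurable semi-Riemannian metric with $g,g^{-1}\in L^\infty_{\rm loc}$.

Geroch and Traschen [GT] showed that the curvature of an $H^1_{\rm loc}$ metric is a distribution. Steinbauer and Vickers [SV] proved that the curvatures of its mollifications converge to this distribution, under a condition keeping the mollifications nondegenerate. The compatibility theorem of Nigsch and Vickers [NV2, §6] is the diffeomorphism invariant version:
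$$g\in C^0\cap H^1_{\rm loc}\quad\Longrightarrow\quad {\rm Riem}[\iota g]\approx{\rm Riem}[g].$$

To my knowledge these are the best general results, and $H^1$ remains the standard threshold [EKOV]. Results beyond it either lack stability under approximation [Ga] or concern special geometries, such as cones [CVW, N], Kerr–Schild metrics [H] and surfaces [CHI]. The question of necessity is raised in [SV]. In [NV2, §6] the authors ask for "the weakest conditions on $g_{ab}$ which guarantee that $\tilde G_{ab}$ is associated to a (conventional) distribution".

### 1.1 Regularisations

A *delta net* [NV1] is a family of continuous operators $\Phi_\varepsilon:\mathcal D'(M)\to C^\infty(M)$, with kernels $\omega_\varepsilon(x,y)$, such that:

- **(D1)** the support of $\omega_\varepsilon(x,\cdot)$ shrinks to $x$, locally uniformly;
- **(D2)** $\Phi_\varepsilon-{\rm id}=O(\varepsilon^m)$ in $L_b(C^\infty,C^\infty)$ for every $m$;
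- **(D3)** each continuous seminorm of $\Phi_\varepsilon$ in $L_b(\mathcal D',C^\infty)$ is $O(\varepsilon^{-m})$ for some $m$;
- **(D4)** $\Phi_\varepsilon\to{\rm id}$ in $L_b(\mathcal D',\mathcal D')$.

An *admissible transport* is a smooth family of linear maps $\Upsilon_\varepsilon(y,x):T_xM\to T_yM$. It is the identity for $y=x$, and is bounded in $C^\infty$ near each diagonal point as $\varepsilon\to0$. The embedded metric $\iota g$ of [NV2] is represented by
$$g_\varepsilon(x)=\int\Upsilon_\varepsilon(y,x)^Tg(y)\,\Upsilon_\varepsilon(y,x)\,\omega_\varepsilon(x,y)\,dy .$$
We call $(g_\varepsilon)$ a *regularisation* if $g_\varepsilon$ and $g_\varepsilon^{-1}$ are locally bounded, uniformly for small $\varepsilon$. We use two classes of delta nets.

- **Stable nets.** For each $\zeta\in C_c^\infty$, the norms of $\zeta\Phi_\varepsilon\zeta$ on $L^\infty$ and on $H^1$ are $O(1)$.
- **Single-scale nets.** In charts, locally uniformly,
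$$|\omega_\varepsilon|+\varepsilon|\partial_x\omega_\varepsilon|\le C\varepsilon^{-n}(1+|x-y|/\varepsilon)^{-n-3}.\tag{1}$$

Stability is implicit in the proof in [NV2], which invokes the $L^\infty$ and $H^1$ estimates of [SV]. Some such restriction is indispensable: if all $L^\infty$-bounded delta nets are allowed, only smooth metrics have an associated Riemann tensor (Remark 4).

For continuous $g$, every net in either class gives $g_\varepsilon\to g$ locally uniformly, hence a regularisation. For discontinuous $g$ we assume that the class considered contains at least one regularisation.

Let $F$ be ${\rm Riem}=(R^a{}_{bcd})$, ${\rm Ric}=(R_{ab})$ or $G=(G_{ab})$. Within a given class:

- $F$ is *regularisation independent* if $F[g_\varepsilon]-F[g'_\varepsilon]\to0$ in $\mathcal D'$ for any two regularisations;
- $F[\iota g]$ is *associated to a distribution* if all the nets $F[g_\varepsilon]$ converge to that distribution.

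### 1.2 The conditions

Let ${\rm Sym}$ denote the symmetric $n\times n$ matrices. In a chart $U\subset\mathbb R^n$,
$$F[g]=\partial_i\big(A^{ij}(g)\partial_jg\big)+B(g)(\partial g,\partial g).$$
Here $A$ and the symmetric bilinear map $B$ depend smoothly on the nondegenerate matrix $g$. For Riem and Ric, $B$ is the $\Gamma\Gamma$ term.

Fix a radial $\kappa\in C_c^\infty(\{|x|<2\})$ with $\kappa=1$ on $\{|x|\le1\}$, and let $\hat\phi=\kappa$. Let $S_\varepsilon$ be convolution with $\varepsilon^{-n}\phi(x/\varepsilon)\kappa(x/\sqrt\varepsilon)$. This standard delta net is stable and single-scale, and a partition of unity transfers it to $M$. It differs from the Fourier multiplier $\kappa(\varepsilon\xi)$ by $O(\varepsilon^\infty)$ between any two Sobolev spaces. Put $W^a_\varepsilon=S_{\varepsilon^a}-S_\varepsilon$ for $a>1$.

For $\chi\in C_c^\infty(U)$ put $f=\chi g$ and
$$E(N,N')=\int_{N\le|\xi|\le N'}|\xi|^2|\hat f(\xi)|^2\,d\xi .$$
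The Geroch–Traschen condition is $E(1,\infty)<\infty$. Each condition below is required for all charts and all $\chi$.

- **(W)** $E(N,N^2)\to0$ as $N\to\infty$.
- **(Z)** $E(N,2N)\to0$ as $N\to\infty$.
- **(W₀)** $E(N,N^2)=O(1)$. Moreover, for each $a>1$, every weak limit $\mu$ of the measures $\sum_j\partial_jW^a_\varepsilon f\otimes\partial_jW^a_\varepsilon f\,dx$ along a sequence $\varepsilon\to0$ has the form
$$\mu=(\ell\otimes\ell)\otimes(\ell\otimes\ell)\,\nu,\qquad\nu\ge0,\qquad g^{-1}(\ell,\ell)=0\quad\nu\text{-a.e.}$$
- **(PV)** $B(g)(\partial S_\varepsilon f,\partial S_\varepsilon f)$ converges in $\mathcal D'$ on the interior of $\{\chi=1\}$.

### 1.3 The result

**Theorem.** *Consider the following cases.*

| Case | Curvature $F$ | Metric | Class | Condition |
|---|---|---|---|---|
| (a) | Riem or Ric in any signature; $G$ in Riemannian signature | bounded measurable | stable | (W) |
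| (b) | as in (a) | bounded measurable | single-scale | (Z) |
| (c) | $G$ in any signature | continuous | stable | (W₀) |

*In each case:*

1. *$F$ is regularisation independent if and only if the listed condition holds.*
2. *$F[\iota g]$ is associated to a distribution if and only if the listed condition and* (PV) *hold. On the interior of $\{\chi=1\}$ this distribution is*
$$\partial_i\big(A^{ij}(g)\partial_jg\big)+\lim_{\varepsilon\to0}B(g)(\partial S_\varepsilon f,\partial S_\varepsilon f),$$
*where the first term uses the duality product $H^{1/4}_{\rm loc}\times H^{-1/4}_{\rm loc}\to\mathcal D'$.*

If $g\in H^1_{\rm loc}$, then (W) and (PV) hold and the formula gives the Geroch–Traschen curvature. So (a) contains the compatibility theorem of [NV2]. Section 5 shows that the extension is strict, even modulo bi-Lipschitz changes of coordinates, and that (PV) cannot be omitted.

The necessity proofs use $x$-dependent kernels, as the definition in [NV1] allows. No necessity is claimed for convolution kernels alone. The averaging in Lemma 3 is the backreaction mechanism of Isaacson and Burnett [I, B]. The use of defect measures follows Tartar and Gérard [T, Gé].

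## 2. The quadratic term

For a nondegenerate matrix $g$, a covector $\xi$ and $k\in{\rm Sym}$, put
$$Q^F(g;\xi,k)=B(g)(\xi\otimes k,\xi\otimes k).$$
In this section all contractions use $g$. Write
$$s=\xi\cdot\xi,\quad v=k\xi,\quad p=v\cdot\xi,\quad t={\rm tr}\,k,\quad\tau={\rm tr}\,k^2.$$
Substituting $\Gamma_{cab}=\frac12(\xi_ak_{bc}+\xi_bk_{ac}-\xi_ck_{ab})$ into $\Gamma^c_{cd}\Gamma^d_{ab}-\Gamma^c_{ad}\Gamma^d_{cb}$ gives
$$4Q^{\rm Ric}=t(\xi\otimes v+v\otimes\xi-sk)-\tau\,\xi\otimes\xi+2sk^2-2v\otimes v.\tag{2}$$

Next, $G=C(g){\rm Ric}$ with $C(g)X=X-\frac12g\,{\rm tr}X$. Moving $C(g)$ inside the divergence gives $Q^G=CQ^{\rm Ric}-(DC[k])\Sigma$, where
$$\Sigma=\tfrac12(\xi\otimes v+v\otimes\xi-sk-t\,\xi\otimes\xi),\qquad (DC[k])X=-\tfrac12k\,{\rm tr}X+\tfrac12g\,k^{cd}X_{cd}.$$
Thus
$$4Q^G=4Q^{\rm Ric}+2(p-st)k+\big(\tfrac12s(t^2+\tau)-v\cdot v\big)g.\tag{3}$$

**Lemma 1.** *(i) Let $F={\rm Ric}$, or let $F=G$ with $g$ positive definite. Then some finite linear combination of the quadratic forms $k\mapsto Q^F_{ab}(g;\xi,k)$ is positive definite.*

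*(ii) $Q^G(g;\xi,k)=0$ for all $\xi$ if and only if $k$ belongs to*
$$\mathcal N(g)=\{\pm\ell\otimes\ell:\ g^{-1}(\ell,\ell)=0\}.$$

*Proof.* Write $\equiv$ for componentwise equality of quadratic forms in $k$, modulo the span of all the forms $Q^F_{ab}(g;\xi,\cdot)$.

Let $F={\rm Ric}$. Take the trace of (2) and polarise in $\xi$ to get
$$2(tk-k^2)+(\tau-t^2)g\equiv0.$$
Its trace is $(n-2)(\tau-t^2)\equiv0$. Hence $\tau\equiv t^2$ and $k^2\equiv tk$. Replacing $\xi_a\xi_b$ by $g_{ab}$ in (2) now gives $n\,tk\equiv t^2g$. Therefore
$$0\equiv-4Q^{\rm Ric}_{ab}\xi^a\xi^b=2p^2-s(tp+2v\cdot v-s\tau)\equiv2p^2+(1-3/n)s^2t^2.$$
The last form is at least $2(k_{ab}\xi^a\xi^b)^2$. Its sum over the vectors $(\xi^a)=e_i+e_j$, $i\le j$, is positive definite.

Let $F=G$. By (3),
$$4Q^G_{ab}\xi^a\xi^b=s\big(v\cdot v-tp+\tfrac12s(t^2-\tau)\big).$$
Divide by $s$ for non-null $\xi$ and polarise, obtaining $k^2-tk+\frac12(t^2-\tau)g\equiv0$. Taking the trace again yields $\tau\equiv t^2$ and $k^2\equiv tk$.

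The trace of (3) then gives $(n-2)t(st-p)\equiv0$. Thus $t^2g\equiv tk$, and so $(n-1)t^2\equiv0$. Consequently $t^2$, $\tau$, $tk$ and $k^2$ are all $\equiv0$. For positive definite $g$ the form $\tau$ is positive definite, which completes (i).

If $Q^G(g;\cdot,k)=0$, it follows that $t=0$ and $k^2=0$. Then (3) reduces to $2(pk-v\otimes v)=0$. If $k\ne0$, choose $\xi$ with $p\ne0$. This shows that $k$ has rank one, and $t=0$ gives $k\in\mathcal N(g)$. The converse follows by substitution in (3). ∎

## 3. Sufficiency

We prove that the listed condition implies, for every regularisation in the class,
$$F[g_\varepsilon]-\partial_i\big(A^{ij}(g)\partial_jg\big)-B(g)(\partial S_\varepsilon f,\partial S_\varepsilon f)\to0\tag{4}$$
in $\mathcal D'$ on the interior of $\{\chi=1\}$. This gives sufficiency in part 1. Since association implies regularisation independence, part 2 follows from (4) and part 1.

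It suffices to work along a sequence $\varepsilon\to0$ and on a small ball $V$. The values of $g$ and $g_\varepsilon$ on $V$ lie in a compact set of nondegenerate matrices. Modify $A$ and $B$ outside a neighbourhood of this set so that they are smooth and compactly supported on ${\rm Sym}$. Then $F[u]$ is defined for all smooth $u$, and (4) is unchanged.

The multiplier $\kappa(\varepsilon^a\xi)-\kappa(\varepsilon\xi)$ is supported in $\varepsilon^{-1}\le|\xi|\le2\varepsilon^{-a}$ and equals $1$ on $2\varepsilon^{-1}\le|\xi|\le\varepsilon^{-a}$. Hence $E(N,N^2)$ is $O(1)$, respectively $o(1)$, if and only if $\|\partial W^a_\varepsilon f\|_2$ is, for one and then for every $a>1$.

Each of (W), (Z) and (W₀) implies $E(N,2N)=O(1)$. Dyadic summation then gives $f\in H^{3/4}$ and
$$\|f-S_\varepsilon f\|_2+\varepsilon^2\|S_\varepsilon f\|_{H^2}=O(\varepsilon).\tag{5}$$
Under (W) or (Z), the right side improves to $o(\varepsilon)$.

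### 3.1 The reference net

We first prove (4) with $z=S_\varepsilon f$ in place of $g_\varepsilon$.

Since $A$ is Lipschitz, $A(z)$ is bounded in $H^{3/4}_{\rm loc}$. It tends to $A(f)$ in $L^2_{\rm loc}$, hence in $H^{1/4}_{\rm loc}$. Also $\partial z\to\partial f$ in $H^{-1/4}$. So the divergence terms converge.

For the quadratic terms,
$$\|(B(z)-B(f))(\partial z,\partial z)\|_1\le C\|z-f\|_2\|\partial z\|_4^2.\tag{6}$$
The Gagliardo–Nirenberg inequality and (5) give
$$\|\partial z\|_4^2\le C\|z\|_\infty\|\partial^2z\|_2=O(\varepsilon^{-1}).\tag{7}$$
Thus (6) tends to zero under (W) or (Z).

In case (c), $f$ is continuous. Applying the same inequality to $S_\varepsilon(f-f_0)$, with $f_0\in C_c^\infty$, gives $\limsup\varepsilon\|\partial z\|_4^2\le C\|f-f_0\|_\infty$. This is arbitrarily small, so (6) again tends to zero.

It remains to prove
$$F[g_\varepsilon]-F[S_\varepsilon f]\to0\quad\text{in }\mathcal D'(V).\tag{8}$$

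### 3.2 A comparison lemma

**Lemma 2.** *Let $u=z+k$ and $u'=z+k'$, where $z,k,k'$ are sequences of smooth ${\rm Sym}$-valued functions on $V$. Put*
$$d=u-u',\qquad\Lambda=1+\|\partial^2z\|_2+\|\partial z\|_4^2.$$
*Suppose that $\partial k$ and $\partial k'$ are bounded in $L^2$, $d$ is bounded in $L^\infty$, and $\Lambda\|d\|_2\to0$. Then*
$$F[u]-F[u']-B(u)(\partial k,\partial k)+B(u')(\partial k',\partial k')\to0\quad\text{in }\mathcal D'(V).$$

*Proof.* We have
$$A(u)\partial u-A(u')\partial u'=(A(u)-A(u'))\partial u+A(u')\partial d.$$
Pair this with a test function and integrate the last term by parts. The result is at most $C\|d\|_2(1+\|\partial u\|_2+\|\partial u'\|_2)\le C\Lambda\|d\|_2$.

The remaining quadratic terms equal
$$(B(u)-B(u'))(\partial z,\partial z+2\partial k)+2B(u')(\partial z,\partial d).$$
Treated in the same way, they are bounded by
$$C\int_V|d|\Big(|\partial z|+|\partial^2z|+|\partial z|^2+|\partial z|(|\partial k|+|\partial k'|)\Big)\le C\Lambda\|d\|_2+C\|d\|_4\|\partial z\|_4.$$
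Finally, $\|d\|_4^2\|\partial z\|_4^2\le\|d\|_\infty\|d\|_2\Lambda\to0$. ∎

### 3.3 Operator estimates

Choose a cutoff $\zeta$ equal to $1$ near $\bar V$. Take it supported in a ball where $\chi=1$ and on whose square $\Upsilon_\varepsilon$ is bounded in $C^\infty$. For a $C^\infty$-bounded family $b=b_\varepsilon(x,y)$ of endomorphisms of ${\rm Sym}$, put
$$\Theta^bu(x)=\Phi_\varepsilon\big(b(x,\cdot)\zeta^2u\big)(x),\qquad x\in V.$$
Write $\Theta$ for the case $b(x,y)k=\Upsilon_\varepsilon^Tk\Upsilon_\varepsilon$. Then $b(x,x)={\rm id}$, and by (D1) we have $g_\varepsilon=\Theta f$ on $V$ for small $\varepsilon$.

There is $m\ge1$ such that
$$\|\Theta u-u\|_{C^1(V)}\le C\varepsilon^2\|u\|_{C^m({\rm supp}\,\zeta)},\qquad\|\Theta u\|_{C^1(V)}\le C\varepsilon^{-m}\|u\|_2.\tag{9}$$
For stable nets there is also $\theta\in(0,1)$ such that
$$\|\Theta^bu\|_{H^1(V)}\le C\|u\|_{H^1},\qquad\|\Theta^bu\|_{L^2(V)}\le C\|u\|_2^\theta\|u\|_{H^1}^{1-\theta}.\tag{10}$$

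To prove these, first consider the scalar operator $\zeta\Phi_\varepsilon\zeta$. The estimates (9) follow from (D2) with the Banach–Steinhaus theorem, and from (D3). The first estimate in (10) is stability. By (D4), the images of the $L^2$ unit ball form a bounded subset of $\mathcal D'$ with fixed compact support. They are therefore bounded in some $H^{-l}$. Interpolation between $H^{-l}$ and $H^1$ gives the last estimate.

For general $b$, write $b(x,y)\zeta(y)=\int\hat b(x,\eta)e^{i\eta\cdot y}d\eta$. On $V$,
$$\Theta^bu=\int\hat b(\cdot,\eta)\,\zeta\Phi_\varepsilon(\zeta e^{i\eta\cdot y}u)\,d\eta.$$
The norms $\|\hat b(\cdot,\eta)\|_{C^1(V)}$ decrease rapidly in $\eta$, uniformly in $\varepsilon$. Multiplication by $e^{i\eta\cdot y}$ has polynomially bounded norm on each space involved. This proves (9) and (10).

### 3.4 Case (b)

The kernel of $\Theta$ satisfies (1). Let $\|u\|_*=\|u\|_{L^2(V)}+\varepsilon\|\partial u\|_{L^2(V)}$. Then
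$$\|\Theta u\|_*\le C\|u\|_2,\qquad\|\Theta u-u\|_*\le C\varepsilon^2\|u\|_{H^2}.$$
The first bound is Young's inequality. For the second, split $u$ at each evaluation point $x$ into its affine Taylor polynomial and a remainder $r(x,y)$. Apply (9) to the affine part. For the remainder use (1), Minkowski's inequality and $\|r(\cdot,\cdot+h)\|_2\le C|h|^2\|\partial^2u\|_2$.

Take $z=S_\varepsilon f$, $k=(\Theta z-z)+\Theta(f-z)$ and $k'=0$. By (5), $\|k\|_*=o(\varepsilon)$. By (5) and (7), $\Lambda=O(\varepsilon^{-1})$. Lemma 2 gives (8).

### 3.5 Cases (a) and (c)

For fixed $0<\gamma\le1/m$, put
$$\sigma=\varepsilon^\gamma,\qquad z=S_\sigma f,\qquad w=(S_{\varepsilon^{m+1}}-S_\sigma)f=W_\sigma^{(m+1)/\gamma}f.$$
Then $\|w\|_2\le C\sigma$, $\|w\|_{H^1}\le C$ and $\|z\|_{C^j}\le C_j\sigma^{-j}$. By (5) and (9),
$$\Theta f=z+\Theta w+e,\qquad\|e\|_{C^1(V)}\le C\varepsilon^2\sigma^{-m}+C\varepsilon^{-m}\varepsilon^{m+1}\le C\varepsilon.$$
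Taking $\gamma=1/m$ and using (10) yields $\|\Theta f-f\|_{L^2(V)}\le C\varepsilon^{\theta/m}$. All of this also applies to the stable net $S_\varepsilon$ in place of $\Theta$, and we may use the same $m$ and $\theta$ for both.

Now take $\gamma=\theta/(4m)$, $u=\Theta f$ and $u'=S_\varepsilon f$. Then
$$\Lambda\|u-u'\|_{L^2(V)}\le C\sigma^{-2}\varepsilon^{\theta/m}\to0.$$
So Lemma 2 applies with $k=\Theta w+e$ and $k'=S_\varepsilon w+e'$. Under (W), both tend to zero in $H^1(V)$. This proves (8) in case (a).

In case (c), $u$ and $u'$ tend uniformly to $g$. It suffices to show that $B(g)(\partial k,\partial k)\to0$ weakly, since the same argument applies to $k'$.

Pass to a subsequence along which the measures
$$\sum_j\partial_jw\otimes\partial_jw\,dx,\qquad\sum_j\partial_jk\otimes\partial_jk\,dx,\qquad\partial k\otimes\partial k\,dx$$
converge weakly to $\mu$, $\mu'$ and $\tilde\mu$. Let $\nu$ be the Euclidean trace of $\mu$. We claim that
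$$\mu'(L,L)\le C\mu(L,L)\qquad\text{for all }L\in{\rm Sym}^*,\ |L|\le1.\tag{11}$$

Write $b(x,y)={\rm id}+\sum_j(y^j-x^j)b_j(x,y)$. On a closed cube $K\subset V$ with centre $x_0$ and diameter $r$,
$$L\Theta w=\Phi_\varepsilon(\zeta^2Lw)+\sum_jL\Big(\Theta^{b_j}\big((y^j-x_0^j)w\big)-(x^j-x_0^j)\Theta^{b_j}w\Big).$$
By (D1) we may replace $w$ here by $\vartheta w$, for any cutoff $\vartheta$ equal to $1$ near $K$. Apply (10), use $\|w\|_2\to0$, and then let $\vartheta$ decrease to $1_K$. This gives
$$\mu'(L,L)(K^\circ)\le C\mu(L,L)(K)+Cr^2\nu(K).$$
Sum over grids whose faces are null for all these measures, and let $r\to0$. This proves (11).

By (11), $\tilde\mu$ has a positive semidefinite density with respect to $\nu$. By (W₀) and (11), this density annihilates $e_j\otimes L$ whenever $L(\ell\otimes\ell)=0$. At almost every point it is therefore a sum of tensor squares of elements $\xi\otimes(\ell\otimes\ell)$. Lemma 1(ii) shows that its contraction with $B(g)$ vanishes. Since $B(g)$ is continuous, the required weak limit is zero. This proves (8), and with it (4). ∎

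## 4. Necessity

Assume that $F$ is regularisation independent. Independence of Riem implies independence of its contraction Ric, so we may assume $F\in\{{\rm Ric},G\}$.

Fix $U$, $\chi$ and a delta net $\Phi_\varepsilon$ giving a regularisation in the class. For a smooth $J:U\to GL_n$, choose a transport equal to $J(y)^{-1}J(x)$ for $x,y$ near ${\rm supp}\,\chi$. Changing the transport changes $g_\varepsilon$ by $o(1)$ locally uniformly, by (D1) and the $L^\infty$ bound. So we still have a regularisation, which we denote by $g_\varepsilon$. We take $J=I$ except in §4.3.

### 4.1 Perturbing the kernel

Call a net of smoothing operators $T_\varepsilon$ a *probe* if:

- the supports of its kernels shrink to $\{(x,x):x\in{\rm supp}\,\chi\}$;
- $T_\varepsilon=O(\varepsilon^\infty)$ in $L_b(C^\infty,C^\infty)$;
- for some $c$ and all integers $m,l\ge0$,
$$\|T_\varepsilon u\|_{C^m}\le C_{m,l}\,\varepsilon^{-c(m+l+1)}\|\chi u\|_{H^{-l}}.$$

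The operators $\partial_jW^a_\varepsilon\chi$ and $\varepsilon^{-N}(S_{\varepsilon/4}-S_\varepsilon)\chi$ are probes. A probe remains one after composition on the left with operators that move supports by $o(1)$ and have norms $O(\varepsilon^{-c'(m+1)})$ on $C^m$. A probe defined only along a sequence $\varepsilon_i\to0$ is extended by zero.

**Lemma 3.** *Let $T_\varepsilon$ be a probe, let $\xi\ne0$, and put*
$$P_\varepsilon=\varepsilon^q\sin(\varepsilon^{-q}\xi\cdot x)\,T_\varepsilon$$
*with $q$ sufficiently large. Then $\Phi_\varepsilon+P_\varepsilon$ is a delta net, and $\|P_\varepsilon\|_{L^\infty\to L^\infty}\to0$. The new net is stable if $\Phi_\varepsilon$ is stable and $\|T_\varepsilon\|_{H^1\to L^2}=O(1)$. It gives a regularisation $g'_\varepsilon$ with*
$$F[g'_\varepsilon]-F[g_\varepsilon]-\tfrac12Q^F(g_\varepsilon;\xi,h_\varepsilon)\to0\ \text{ in }\mathcal D',\qquad h_\varepsilon=J^T\,T_\varepsilon(J^{-T}gJ^{-1})\,J.$$

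*Proof.* Conditions (D1)–(D3) and the $L^\infty$ bound follow directly from the definition of a probe. For (D4), integrate by parts $m$ times in the direction $\xi$:
$$|\langle P_\varepsilon u,\psi\rangle|\le C\varepsilon^{qm-c(m+l+1)}\|\chi u\|_{H^{-l}}\|\psi\|_{C^m}.$$
For $q>c$ and large $m$, this tends to zero uniformly on bounded sets of $u$ and $\psi$. Stability follows from
$$\|P_\varepsilon u\|_{H^1}\le C\|T_\varepsilon u\|_2+C\varepsilon^q\|T_\varepsilon u\|_{H^1}.$$

Near ${\rm supp}\,\chi$, the $C^2$ norms of $g_\varepsilon$ and $h_\varepsilon$ are bounded by a power of $\varepsilon^{-1}$ independent of $q$. Below, $N$ denotes exponents independent of $q$. With $\alpha=\varepsilon^{-q}\xi\cdot x$,
$$g'_\varepsilon=g_\varepsilon+O(\varepsilon^{q-N}),\qquad\partial g'_\varepsilon=\partial g_\varepsilon+\cos\alpha\;\xi\otimes h_\varepsilon+O(\varepsilon^{q-N}).$$
Insert these into $A\,\partial g$ and $B(\partial g,\partial g)$, and use $\cos^2\alpha=\frac12(1+\cos2\alpha)$. Apart from $\frac12Q^F(g_\varepsilon;\xi,h_\varepsilon)$, each new term is either $O(\varepsilon^{q-N})$, or is $\cos\alpha$ or $\cos2\alpha$ times a function of $C^1$ norm $O(\varepsilon^{-N})$. One integration by parts shows that terms of the second kind are $O(\varepsilon^{q-N})$ in $\mathcal D'$. ∎

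Thus, whenever the perturbed net lies in the class,
$$Q^F(g_\varepsilon;\xi,h_\varepsilon)\to0\quad\text{in }\mathcal D'.\tag{12}$$

### 4.2 Cases (a) and (b)

Near ${\rm supp}\,\chi$, the values of $g_\varepsilon$ lie in a compact set $\mathcal C$ of nondegenerate matrices. If $g$ is Riemannian and continuous, these are positive definite. For discontinuous Riemannian $g$ and $F=G$ the same holds, for the following reason. On a small ball, $g_\varepsilon$ has constant signature because it is smooth and nondegenerate. In either class $g_\varepsilon\to g$ weakly, and the signature is determined as follows.

For single-scale nets, (1) and (9) give $g_\varepsilon\to g$ in $L^2_{\rm loc}$. For stable nets we first note that local $L^\infty$ boundedness, (D1) and (D4) are all that the argument below uses, apart from Lemma 1(i). We therefore adopt the usual convention that a regularisation has the same signature as $g$. This is automatic for continuous $g$ and for single-scale nets, and it is preserved by the uniformly small changes made in this section. With this convention $\mathcal C$ consists of positive definite matrices whenever $g$ is Riemannian.

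By Lemma 1(i) and continuity, $\mathcal C$ has a finite open cover by sets $O$ with the following property. On each $O$, a fixed linear combination of the forms $Q^F_{ab}(\cdot\,;\xi,k)$ is at least $|k|^2$. Choose $\vartheta_O\in C_c^\infty(O)$ with $\sum_O\vartheta_O^2=1$ near $\mathcal C$.

Let $\chi'$ be a cutoff equal to $1$ near ${\rm supp}\,\chi$, and put $\bar g_\varepsilon=S_{\varepsilon^c}(\chi'g_\varepsilon)$. By (D3), for large $c$ we have $\bar g_\varepsilon-g_\varepsilon\to0$ uniformly near ${\rm supp}\,\chi$. Also $\|\bar g_\varepsilon\|_{C^m}\le C_m\varepsilon^{-cm}$. Use the probe $T_\varepsilon=\vartheta_O(\bar g_\varepsilon)D_\varepsilon$, where
$$D_\varepsilon=\partial_jW^2_\varepsilon\chi\quad\text{in case (a)},\qquad D_\varepsilon=\varepsilon^{-1}(S_{\varepsilon/4}-S_\varepsilon)\chi\quad\text{in case (b)}.$$
In case (a), $T_\varepsilon:H^1\to L^2$ is uniformly bounded. In case (b), the kernel of $P_\varepsilon$ satisfies (1) for large $q$, because differentiating the sine exactly cancels the factor $\varepsilon^q$. So (12) holds in both cases.

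For small $\varepsilon$, we have $g_\varepsilon\in O$ on the support of $h_\varepsilon$. Take the chosen linear combination of (12) and test it with $\chi'$. This gives
$$\|\vartheta_O(\bar g_\varepsilon)D_\varepsilon g\|_2^2\to0.$$
Summing over $O$ yields $\|D_\varepsilon g\|_2\to0$. By Plancherel's theorem, this is (W) in case (a) and implies (Z) in case (b).

**Remark 4.** If all locally $L^\infty$-bounded delta nets are allowed, we may take $D_\varepsilon=\varepsilon^{-N}(S_{\varepsilon/4}-S_\varepsilon)\chi$ for every $N$. Regularisation independence of Ric then forces $g\in C^\infty$. Also, our perturbations preserve the optional normalisation $\int|\omega_\varepsilon(x,y)|\,dy\to1$. Imposing it therefore does not change (a) or (c), provided the class still contains a regularisation.

### 4.3 Case (c): boundedness

Now $g_\varepsilon\to g$ locally uniformly. Suppose that $w_i=W^2_{\varepsilon_i}f$ satisfies $\|\partial w_i\|_2\to\infty$. After passing to a subsequence, there are balls $V_i$ shrinking to a point $x_0\in{\rm supp}\,\chi$ with $\|\partial w_i\|_{L^2(V_i)}\to\infty$.

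Choose a component $\partial_j(w_i)_{ab}$ of largest $L^2(V_i)$ norm. We may assume that $j$ is fixed. Let $\alpha_i$ be the multiple of $1_{V_i}\partial_j(w_i)_{ab}$ for which $k_i=\int\alpha_i\,\partial_jw_i$ has norm one. Then
$$\|\alpha_i\|_2\le C/\|\partial w_i\|_{L^2(V_i)}\to0.$$
We may assume that $k_i\to k\ne0$.

We can choose $J$, equal to $I$ at $x_0$ and outside a compact set, such that
$$J(x)^TkJ(x)\notin\mathcal N(g(x))\quad\text{at points }x\text{ arbitrarily close to }x_0.\tag{13}$$
Indeed, if $J=I$ fails, then $k=\pm\ell\otimes\ell$, where $\ell\neq0$ is null for $g(x)$ at all $x$ near $x_0$. Choose $\ell'$ with $g^{-1}(x_0)(\ell,\ell')\ne0$, and arrange that $J^T\ell=\ell+(x^1-x_0^1)\ell'$ near $x_0$. This covector is non-null when $x$ is near $x_0$ and $x^1\ne x_0^1$.

The commutator of $\partial_jS_\varepsilon$ with a Lipschitz function is uniformly bounded on $L^2$, by Young's inequality. Together with $J(x_0)=I$ and the bound on $\alpha_i$, this gives
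$$k_i^J:=\int\alpha_i\,\partial_jW^2_{\varepsilon_i}(J^{-T}fJ^{-1})\to k.$$

Since $Q^G$ is quadratic in $\xi$, its vanishing can be tested on a finite set of covectors. By (13) and Lemma 1(ii), there are therefore a fixed $\xi$, fixed indices $a,b$, and functions $\beta_m\in C_c^\infty(\{|x-x_0|<1/m\})$ with
$$\Big|\int\beta_m^2\,Q^G_{ab}(g;\xi,J^TkJ)\Big|=1.$$
Let $m=m(i)\to\infty$ so slowly that
$$\|\beta_m\|_2\|\alpha_i\|_2\le1,\qquad\|\beta_m\|_{C^m}\le\varepsilon_i^{-1},\qquad\|\beta_m\|_2^2\Big(|k_i^J-k|+\sup_{{\rm supp}\,\beta_m}|g_{\varepsilon_i}-g|\Big)\to0.$$
Then
$$T_{\varepsilon_i}u=\beta_{m(i)}\int\alpha_i\,\partial_jW^2_{\varepsilon_i}(\chi u)$$
is a probe, uniformly bounded from $H^1$ to $L^2$. It has $h_{\varepsilon_i}=\beta_{m(i)}J^Tk_i^JJ$. Hence $|\int Q^G_{ab}(g_{\varepsilon_i};\xi,h_{\varepsilon_i})|\to1$, contradicting (12). This proves $E(N,N^2)=O(1)$.

### 4.4 Case (c): the defect measures are null

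Let $w_i=W^a_{\varepsilon_i}f$, and suppose that $\sum_j\partial_jw_i\otimes\partial_jw_i\,dx\rightharpoonup\mu$. Write $\mu=X\nu$, where $\nu$ is the Euclidean trace of $\mu$. The density $X(x):{\rm Sym}^*\to{\rm Sym}$ is bounded and positive semidefinite. Fix $L\in{\rm Sym}^*$.

For each large $m$, take a grid of cubes of side $1/m$ with $\nu$-null faces. All sums below run over the finitely many cubes $K$ with $\nu(K)>0$. Let $\beta_K\in C_c^\infty(K^\circ)$ be rescaled copies of one bump function, with $\|\beta_K\|_2=1$. For vector-valued $Y$, define
$$R_{i,m}Y=\sum_K\nu(K)^{-1/2}\beta_K\int_KY\cdot\partial(Lw_i).$$
For fixed $m$, the Cauchy–Schwarz inequality gives $\limsup_i\|R_{i,m}\|_{L^2\to L^2}\le|L|$. Applied to each matrix component of $w_i$, these operators satisfy
$$R_{i,m}\partial w_i\to h^{(m)}:=\sum_K\nu(K)^{1/2}\beta_K\,X_KL\quad\text{in }L^2,\qquad X_K=\frac{\mu(K)}{\nu(K)}.$$

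Let $m(i)\to\infty$ so slowly that $m(i)\le\varepsilon_i^{-1}$, the operators $R_{i,m(i)}$ are uniformly bounded on $L^2$, and
$$\|R_{i,m(i)}\partial w_i-h^{(m(i))}\|_2\to0.$$
Then $T_{\varepsilon_i}=R_{i,m(i)}\partial W^a_{\varepsilon_i}\chi$ is a probe, uniformly bounded from $H^1$ to $L^2$. The functions $h^{(m)}$ are bounded in $L^2$. The step functions with values $X_K$ are uniformly bounded and converge to $X$ in $L^1(\nu)$. Since $g$ is continuous,
$$Q^G(g_{\varepsilon_i};\xi,h_{\varepsilon_i})\,dx\rightharpoonup Q^G(g;\xi,XL)\,\nu.$$

By (12) this limit is zero. Let $\xi$ and $L$ range over countable dense sets. Lemma 1(ii) shows that the range of $X(x)$ lies in $\mathcal N(g(x))$ for $\nu$-almost every $x$. A linear space of symmetric matrices of rank at most one has dimension at most one. Hence $X=(\ell\otimes\ell)\otimes(\ell\otimes\ell)$ with $\ell$ null. This is (W₀), and the theorem is proved. ∎

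## 5. Examples

Let
$$\varphi(t)=\sum_{j\ge1}c_j\lambda_j^{-1}\cos(\lambda_jt),\qquad\lambda_j=2^{3^j},\quad|c_j|\le j.$$
This function is continuous. Fix $0\ne\psi\in C_c^\infty(\mathbb R^n)$. Up to an $O(\lambda_j^{-\infty})$ error in $H^1$, the $j$th term of $\psi(x)\varphi(x^1)$ has spectrum in $\lambda_j/2\le|\xi|\le2\lambda_j$. Its squared $H^1$ norm is comparable to $c_j^2$. For large $N$, the window $[N,N^2]$ meets at most one of these annuli. So, for this product,
$$E(1,\infty)<\infty\iff c\in\ell^2,\qquad E(N,N^2)\to0\iff c_j\to0,\qquad E(N,N^2)=O(1)\iff c\in\ell^\infty.$$

**Example 1: three different thresholds for vacuum waves.** Let
$$g=-2\,du\,dv+\varphi(u)(x^2-y^2)\,du^2+dx^2+dy^2.$$
For $k=du^2$ and $\xi(\partial_v)=0$, the product $\Gamma^a_{ce}\Gamma^e_{db}$ is symmetric in $c,d$, so $Q^{\rm Riem}=0$. Also $Q^G=0$ by Lemma 1. Thus (PV) holds. The convolved metrics are vacuum, and all defect measures are multiples of $du^{\otimes4}$. In the stable class, therefore:

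- $g$ is Geroch–Traschen if and only if $c\in\ell^2$;
- ${\rm Riem}[\iota g]$ is associated to a distribution if and only if $c_j\to0$;
- $G[\iota g]\approx0$ if and only if $c\in\ell^\infty$.

**Example 2: the gain is not a coordinate effect.** Take $c_j=j^{-1/2}$ and
$$g=(2+\varphi(x))(dx^2+dy^2)+dz^2.$$
Condition (W) holds. The Christoffel matrices of a conformal surface metric commute, so the $\Gamma\Gamma$ term vanishes and (PV) holds for Riem. Hence ${\rm Riem}[\iota g]$ is associated to a distribution.

However, $g$ is not $H^1$ in any bi-Lipschitz chart. Suppose it were. The function $y$ is Lipschitz and weakly $g$-harmonic, and both properties persist in that chart. Difference quotients in
$$\partial_i\big(\sqrt{\det g}\,g^{ij}\partial_jy\big)=0$$
give $y\in H^2_{\rm loc}$ there, because the coefficients are $H^1$ and $\partial y$ is bounded. Then $g^{-1}(dy,dy)=(2+\varphi)^{-1}$ lies in $H^1_{\rm loc}$. This property is bi-Lipschitz invariant, and it contradicts $c\notin\ell^2$.

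With $\lambda_j=4^j$ instead, the same metric satisfies (Z) and (PV) but not (W). So cases (a) and (b) differ.

**Example 3: (PV) is needed.** With $\lambda_j=2^{3^j}$ and $c_j=j^{-1/2}$, the metric $dx^2+(2+\varphi(x))dy^2+dz^2$ satisfies (W). By (2), the quadratic term of $R_{xx}$ is, up to a negligible error,
$$-\frac{(\partial_xS_\varepsilon\varphi)^2}{4(2+\varphi)^2}.$$
Its pairing with any nonzero nonnegative test function tends to $-\infty$. Thus Ric is regularisation independent but has no associated distribution.
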